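\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\title{Automorphisms of all local variants of fine graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Roux and Wolff proved that the automorphism group of a certain fine graph of nonseparating curves is the homeomorphism group of the surface, and predicted the same for every reasonable variant. We prove this for every connected invariant graph of curves in which a local intersection pattern is forbidden, on an arbitrary surface without boundary. The hypothesis holds whenever adjacent curves share no arc, and whenever the graph has countably many orbits of edges. In particular the result applies to the fine $k$-curve graph for every $k$. Connectedness is a necessary condition.
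\end{abstract}

\maketitle
\sloppy

\section{Introduction}

\subsection{Context and results}

The \emph{fine curve graph} of a surface has actual essential curves as vertices, rather than isotopy classes, and its edges join disjoint curves. Bowden, Hensel and Webb~\cite{BHW} introduced it in order to build quasi-morphisms on groups of surface diffeomorphisms. In analogy with Ivanov's theorem on the usual curve graph~\cite{Ivanov}, Long, Margalit, Pham, Verberne and Yao~\cite{LMPVY} showed that on a closed orientable surface of genus at least $2$, all its automorphisms come from homeomorphisms. They reduced this to a theorem of Farb and Margalit, also proved in~\cite{LMPVY}, on the graph in which inessential curves are allowed.

Le Roux and Wolff~\cite{LRW} obtained the same conclusion on every surface that contains a nonseparating curve, for the graph $\mathcal{NC}^\dagger_\pitchfork$ of nonseparating curves, whose edges join curves that are disjoint or meet in a single, transverse point. Several other cases have been settled since, each by an argument suited to the graph at hand. Kimura and Kuno~\cite{KK} treated the fine curve graph of closed nonorientable surfaces of genus at least $4$, and Shapiro, Wadhwa, Wang and Zhang~\cite{SWWZ} that of spheres with at least $7$ punctures. On closed orientable surfaces of positive genus, Booth, Minahan and Shapiro~\cite{BMS} treated the graph in which adjacent curves meet at most once, and Shapiro~\cite{Shapiro} the one in which they meet finitely many times.

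Le Roux and Wolff expected the automorphism group to be the same for all reasonable variants~\cite[Section~1.4]{LRW}. This is a fine version of Ivanov's metaconjecture; for graphs of isotopy classes, a general theorem of this kind is due to Brendle and Margalit~\cite{BM}. In this article we prove a general theorem for fine graphs.

Throughout, a \emph{surface} is connected, second countable and without boundary. It may be noncompact, nonorientable, planar or of infinite type. A \emph{curve} is a subset homeomorphic to the circle, possibly inessential, and an \emph{arc} is a subset homeomorphic to $[0,1]$. Let $G$ be the group of homeomorphisms of the surface $\Sigma$ that are isotopic to the identity by a compactly supported isotopy. The \emph{isotopy class} of a curve is its $G$-orbit.

By a \emph{fine graph} on $\Sigma$ we mean any nonempty simple graph $\Gamma$ whose vertices are curves of $\Sigma$, and whose sets of vertices and edges are invariant under $G$. We say that $\Gamma$ is \emph{local} if it has the following property.

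\smallskip
\emph{For every vertex $c$ and every open set $U$ meeting $c$, some arc of $U$ is contained in no neighbor of $c$.}
\smallskip

For example, if adjacent curves never share an arc, then any subarc of $c\cap U$ will do. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be connected local fine graphs on surfaces $\Sigma$ and $\Sigma'$. Then every isomorphism $\Gamma\to\Gamma'$ is induced by a unique homeomorphism $\Sigma\to\Sigma'$.

In particular, if $\Gamma$ is invariant under all homeomorphisms of $\Sigma$, then the natural map $\Homeo(\Sigma)\to\Aut(\Gamma)$ is an isomorphism.
\end{theorem}

Disjoint curves are not required to be adjacent, and adjacent curves may have a wild intersection. Both hypotheses are easy to check in practice, by the next two statements.

\begin{proposition}\label{prop:local}
A fine graph is local as soon as one of the following conditions holds.
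\begin{enumerate}
\item Adjacent curves never have an arc in common.
\item The intersection of two adjacent curves always has countably many components.
\item The intersections of adjacent curves fall into fewer than $2^{\aleph_0}$ homeomorphism types. This is the case if there are countably many orbits of edges.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:connected}
A fine graph $\Gamma$ is connected if and only if it has an edge and the graph $\Gamma/G$ of isotopy classes is connected. If $\Gamma$ is not connected, it has an automorphism which is not induced by a homeomorphism.
\end{proposition}

Thus, among local fine graphs, the connected ones are exactly those whose automorphisms all come from homeomorphisms. Theorem~\ref{thm:main} contains the results on automorphisms of fine graphs recalled above, and its proof uses none of them. Here are some further cases.

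\begin{corollary}\label{cor:examples}
The map $\Homeo(\Sigma)\to\Aut(\Gamma)$ is an isomorphism in each of the following situations, where $k\geqslant1$ is arbitrary.
\begin{enumerate}
\item $\Sigma$ is closed and orientable of positive genus, and $\Gamma$ is the fine $k$-curve graph of~\cite{Shapiro}: its vertices are the essential curves, joined when they meet in at most $k$ points.
\item $\Sigma$ contains a nonseparating curve, and $\Gamma$ is the graph of nonseparating curves, joined when they meet in at most $k$ points. One may instead join them when their intersection is finite, or countable, or totally disconnected.
\item $\Sigma$ is a sphere with $n\geqslant5$ punctures, and $\Gamma$ is its fine curve graph.
\end{enumerate}
Moreover, for any two-sided curve $c$ on any surface, the automorphism group of the disjointness graph of the curves isotopic to $c$ is the group of homeomorphisms preserving the isotopy class of $c$.
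\end{corollary}

To our knowledge, (1) was known only for $k=1$, and (3) only for $n\geqslant7$. For comparison, the analogue of (1) for isotopy classes is proved in~\cite{kcurve} when $k$ is small with respect to the Euler characteristic.

\subsection{Idea of the proof of Theorem~\ref{thm:main}}

The earlier proofs recognize particular configurations of curves, such as bigon pairs or necklaces, from the graph. In our generality the graph may have no triangles, and there is no evident configuration to look for. We work with groups instead. For an open set $U$, let $G(U)$ be the group of homeomorphisms isotopic to the identity with compact support in $U$.

The main step is a propagation statement, Proposition~\ref{prop:pin}. Let $U$ be connected, and let $N$ be a group of automorphisms of $\Gamma$ normalized by $G(U)$. If the curves of a \emph{single} $N$-orbit have a common point in $U$, then $N$ commutes with $G(U)$ on the whole graph. We deduce that an automorphism which fixes enough perturbations of one curve commutes with $G(D)$ for certain small disks $D$ (Proposition~\ref{prop:dense}).

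An isomorphism $\Gamma\to\Gamma'$ makes the groups of both surfaces act on the same graph. We declare $x\in\Sigma$ and $y\in\Sigma'$ to be related if there are homeomorphisms supported arbitrarily close to $x$ and to $y$ whose actions do not commute. Proposition~\ref{prop:dense} and Baire's theorem show that the points related to the terms of a convergent sequence all lie on one curve. This forces the relation to be the graph of a homeomorphism.

Recovering a space from commutation between subgroups with small supports is a classical idea, see Whittaker~\cite{Whittaker} and Rubin~\cite{Rubin}. Their theorems start from an isomorphism of groups, which we do not have here. The use of infinite products of homeomorphisms with disjoint supports is inspired by proofs of automatic continuity, such as Rosendal's~\cite{Rosendal}. The device of passing a curve through a convergent sequence is taken from~\cite[Proposition~3.1]{LRW}.

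\subsection{Further comments}

Locality cannot simply be omitted: if adjacency depends only on isotopy classes, then every permutation of an isotopy class is an automorphism. One may hope that this is essentially the only obstruction, so that, for instance, the automorphisms of a fine graph on one isotopy class come from homeomorphisms unless the graph is complete or has no edges. We can neither prove nor disprove this. A natural example outside our hypothesis is the graph joining two curves when their distance in the fine curve graph is at most $2$. The question of quasi-isometric rigidity raised in~\cite{LRW}, after Rafi and Schleimer~\cite{RS}, is not settled here either.

Our infinite products do not preserve regularity. So we say nothing about graphs of smooth curves~\cite{LRW,Booth} or of quasicircles~\cite{BNV}.

\subsection{Organization of the article}

Section~\ref{sec:commute} establishes the two criteria for commutation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains the proofs of Propositions~\ref{prop:local} and~\ref{prop:connected} and of Corollary~\ref{cor:examples}.

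\section{Recognizing commuting automorphisms}\label{sec:commute}

\subsection{Standard facts and notation}

We fix a metric on each surface. A \emph{disk} is the interior of an embedded closed disk. A disk $V$ is a \emph{box} of a curve $c$ if the pair $(\ol V,c\cap\ol V)$ is homeomorphic to a round closed disk with a diameter. It is \emph{adapted} to $c$ if either it is a box of $c$, or $\ol V\cap c=\emptyset$. Every point has a basis of neighborhoods adapted to $c$. We will often use that a curve cannot properly contain another curve.

If $D$ is a disk, then $G(D)$ consists of all the homeomorphisms with compact support in $D$, by the Alexander trick. We need the fragmentation property, see~\cite[Corollary~1.3]{EK}.

\begin{fact}\label{fact:frag}
If $U$ is the union of a family of open sets $U_i$, then $G(U)$ is generated by the groups $G(U_i)$.
\end{fact}

The next fact collects classical consequences of the Schoenflies theorem and of the tameness of finite graphs and of totally disconnected compact sets in surfaces; see~\cite{Epstein,Moise}.

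\begin{fact}\label{fact:top}
Let $U\subset\Sigma$ be open and let $c$ be a curve.
\begin{enumerate}
\item If $U$ is connected, then $G(U)$ acts transitively on the arcs of $U$, and on the ordered pairs of distinct points of $U$. If $U$ is also oriented, every orientation preserving embedding into $U$ of a closed disk $B\subset U$ extends to an element of $G(U)$.
\item The stabilizer of $c$ in $G(U)$ is transitive on each component of $c\cap U$.
\item An arc of $U$ which lies in $c$, or which meets $c$ exactly at one of its endpoints, is contained in a box of $c$ with closure in $U$. The frontier of each component of $\Sigma\sm c$ is $c$.
\item Let $V$ be adapted to $c$, with $\ol V\subset U$. Let $z\in V$, with $z\in c$ if $V$ is a box. Then $\ol V$ can be sent into any given neighborhood of $z$ by an element of $G(U)$ preserving $c$.
\item A countable compact subset of a disk lies on an arc of that disk.
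\end{enumerate}
\end{fact}

Here are two variations on fragmentation.

\begin{lemma}\label{lem:chain}
Let $c$ be a curve and $g\in G(U)$. Then $g=g_m\cdots g_1$, where $g_i\in G(V_i)$ and $V_i$ is a disk adapted to $g_{i-1}\cdots g_1c$, with closure in $U$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:frag}, write $g=h_1\cdots h_m$ with $h_i\in G(W_i)$, where $W_i$ is adapted to $c$ and $\ol{W_i}\subset U$. Put $w_i=h_1\cdots h_i$, $g_i=w_{i-1}h_iw_{i-1}^{-1}$ and $V_i=w_{i-1}W_i$. Then $g_i\cdots g_1=w_i$ for every $i$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:twopoints}
Let $g\in G$ and $p\in\Sigma$. For all but finitely many points $q$, we can write $g=uw$ with $u\in G(\Sigma\sm\{q\})$ and $w\in G(\Sigma\sm\{p\})$.
\end{lemma}

\begin{proof}
Suppose first that $g\in G(D)$ for a disk $D$, and let $q\notin\{p,gp\}$. If $p\notin D$, take $w=g$. Otherwise, let $B$ be a small closed disk around $p$, so that $B$ and $gB$ lie in $D\sm\{q\}$. By Fact~\ref{fact:top}(1), some $u_0\in G(D\sm\{q\})$ agrees with $g$ on $B$. Then $u_0^{-1}g$ has compact support in the open annulus $D\sm\{p\}$. The compactly supported mapping class group of this annulus is generated by a Dehn twist $\tau$, which we may take to be supported in the interior of $B$. So $w=\tau^{-k}u_0^{-1}g$ lies in $G(D\sm\{p\})$ for some $k$, and $u=u_0\tau^k$ lies in $G(D\sm\{q\})$.

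In general we use induction on the number of factors supported in disks. Let $g=sg_0$, where $s$ is supported in a disk and the lemma holds for $g_0$. For all but finitely many $q$ we have $g_0=u_0w_0$ and $s=u_1w_1$, with $u_0,u_1\in G(\Sigma\sm\{q\})$, $w_0\in G(\Sigma\sm\{p\})$ and $w_1\in G(\Sigma\sm\{g_0p\})$. Since $u_0p=g_0p$, we may take $u=u_1u_0$ and $w=(u_0^{-1}w_1u_0)w_0$.
\end{proof}

\subsection{Neighbors of a curve}

Let $\Gamma$ be a fine graph on $\Sigma$. We write $c\sim d$ when the vertices $c$ and $d$ are adjacent. For a subset $W$ of $\Sigma$, we set
\[ L_W(c)=\{d : d\sim c \text{ and } d\cap W=\emptyset\}. \]
By Fact~\ref{fact:top}(1), each point of $\Sigma$ is the intersection of the vertices containing it. So a homeomorphism fixing every vertex is the identity, and we regard $G$ as a subgroup of $\Aut(\Gamma)$.

\begin{observation}\label{obs:trace}
Let $t\in\Aut(\Gamma)$, let $c$ be a vertex and let $U$ be open. If $tgc=gtc$ for every $g\in G(U)$, then $tc\cap U=c\cap U$.
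\end{observation}

\begin{proof}
A curve misses a disk $O$ if and only if it is fixed by $G(O)$. By hypothesis, $c$ and $tc$ have the same stabilizer in $G(U)$, so they miss the same disks of $U$.
\end{proof}

\begin{lemma}\label{lem:see}
Let $c$ be a nonisolated vertex, let $V$ be adapted to $c$, and let $O$ be a neighborhood of a point of $c\sm\ol V$. Then some element of $L_V(c)$ meets $O$.
\end{lemma}

\begin{proof}
We may suppose that $O$ is open and disjoint from $\ol V$. Let $d\sim c$. The curve $d$ has a point outside $c$, and every component of $\Sigma\sm c$ meets $O$. After applying an element of $G(\Sigma\sm c)$ to $d$, we may thus assume that $d$ contains a point $z\in O\sm c$.

There is $h\in G(\Sigma\sm\{z\})$ such that $hc=c$ and $h\ol V\cap d=\emptyset$. Indeed, if $V$ is a box, we shrink it and slide it along $c$ to a point of $c\sm d$, by Fact~\ref{fact:top}(2) and~(4). Otherwise we shrink it towards a point of $V\sm d$. Now $h^{-1}d$ belongs to $L_V(c)$ and contains $z$.
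\end{proof}

\emph{For the rest of this section, $\Gamma$ is connected and local.} In particular it has no isolated vertex. A family $\cF$ of vertices \emph{fills} an open set $U$ if every arc of $U$ is contained in some member of $\cF$. For instance, if $U$ is connected and meets the vertex $c$, then the orbit $G(U)c$ fills $U$, by Fact~\ref{fact:top}(1). Locality will be used only through the following immediate consequence.

\begin{observation}\label{obs:fill}
If $\cF$ fills $U$, then every vertex adjacent to all the members of $\cF$ misses $U$. In particular, if two vertices $c$ and $d$ meet a connected open set $U$, then $gc\not\sim d$ for some $g\in G(U)$.
\end{observation}

The next lemma plays a role similar to that of the characterization of hulls in~\cite[Lemma~2.4]{LMPVY}.

\begin{lemma}\label{lem:outside}
Let $c$ and $e$ be vertices and let $V$ be a box of $c$. If $L_V(c)=L_V(e)$, then $c\sm\ol V\subset e$.
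\end{lemma}

\begin{proof}
Otherwise some disk $O$ meets $c$ and misses $\ol V\cup e$. By Lemma~\ref{lem:see}, some $d\in L_V(c)$ meets $O$, and by Observation~\ref{obs:fill} there is $g\in G(O)$ with $gd\not\sim c$. But $d\in L_V(e)$, and $g$ preserves $L_V(e)$. So $gd\in L_V(e)\sm L_V(c)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sensitive}
Let $c\sim d$ be two vertices meeting a connected open set $U$. There is a point $x\in U$ with the following property. For every disk $O$ with $x\in O\subset U$, there are $h\in G(U)$ and $v\in G(O)$ such that $hc\sim d$ and $vhc\not\sim d$.
\end{lemma}

\begin{proof}
If $c\cap d\cap U$ is nonempty, choose $x$ in it and let $h$ be the identity. Otherwise, let $W$ be a component of $U\sm d$ meeting $c$. As $U$ is connected, $\ol W$ contains a point $x\in d\cap U$. Given $O$, choose $h\in G(W)$ sending a point of $c$ into $O$. In both cases $hc\sim d$, and both curves meet $O$. Observation~\ref{obs:fill} provides $v$.
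\end{proof}

\subsection{Propagation from one point}

The following proposition is the main step in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:pin}
Let $U$ be a connected open set, and let $N$ be a subgroup of $\Aut(\Gamma)$ normalized by $G(U)$. Suppose that, for some vertex $c_0$, the curves $nc_0$, $n\in N$, have a common point in $U$. Then every element of $N$ commutes with every element of $G(U)$.
\end{proposition}

We keep these hypotheses until the end of the subsection. For a vertex $c$, put
\[ P(c)=U\cap\bigcap_{n\in N}nc , \]
and say that $c$ is \emph{pinned} if $P(c)\neq\emptyset$. Thus $c_0$ is pinned. We have
\[ P(nc)=P(c)\quad\text{for } n\in N,\qquad P(gc)=gP(c)\quad\text{for } g\in G(U), \]
so the set of pinned vertices is invariant under $N$ and under $G(U)$. By the second equality and Fact~\ref{fact:top}(2), $P(c)$ is a union of components of $c\cap U$. In particular it is open and closed in $c\cap U$.

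We first prove the commutation at pinned vertices, and then show that every vertex meeting $U$ is pinned.

\begin{lemma}\label{lem:box}
Let $V\subset U$ be a box of $c$ meeting $P(c)$. Then $ngc=gnc$ for all $n\in N$ and $g\in G(V)$. Consequently $nc\cap V=c\cap V$ for all $n\in N$.
\end{lemma}

\begin{proof}
Since $c\cap V$ is connected, it is contained in $P(c)$. Let $e$ be any vertex in the orbit of $c$ under the group $G(V)N$. Then $P(e)$ contains an arc of $V$. For $n\in N$ and $g\in G(V)$, the curve $nge$ contains $gP(e)$. Hence, for each $n\in N$, the family $nG(V)e$ fills $V$.

If $d\in L_V(e)$, then $d$ is adjacent to all of $G(V)e$. So $nd$ is adjacent to all of $nG(V)e$, and it misses $V$ by Observation~\ref{obs:fill}. This shows that $nL_V(e)\subset L_V(ne)$. Applying the same to $n^{-1}$ and $ne$, we get
\[ L_V(ne)=nL_V(e)\qquad\text{for all } n\in N. \]
On the other hand $L_V(ge)=L_V(e)$ for all $g\in G(V)$, because $g$ fixes the curves that miss $V$.

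Now consider $k=g^{-1}n^{-1}gn$. The two identities give
\[ L_V(kc)=L_V(n^{-1}gnc)=n^{-1}L_V(gnc)=n^{-1}L_V(nc)=L_V(c). \]
By Lemma~\ref{lem:outside}, $kc$ contains $c\sm\ol V$. Since $k\in N$, it also contains $c\cap V$. These two sets cover $c$ up to two points, so $kc=c$, that is, $gnc=ngc$. The last assertion follows from Observation~\ref{obs:trace}.
\end{proof}

\begin{lemma}\label{lem:allstrands}
If $c$ is pinned, then $P(c)=c\cap U$, and $ngc=gnc$ for all $n\in N$ and $g\in G(U)$.
\end{lemma}

\begin{proof}
Suppose that $P(c)\neq c\cap U$. The sets $P(c)$ and $(c\cap U)\sm P(c)$ are nonempty, disjoint and closed in $U$. An arc of $U$ joining them therefore has a subarc $\gamma$ with endpoints $x\in P(c)$ and $y\in c\sm P(c)$, which is otherwise disjoint from $c$. Choose $n\in N$ with $y\notin nc$.

Every proper subarc of $\gamma$ starting at $x$ lies in a box of $c$ contained in $U$, by Fact~\ref{fact:top}(3). By Lemma~\ref{lem:box}, $c$ and $nc$ coincide in this box. It follows that $\gamma\cap nc=\{x\}$. So the whole of $\gamma$ lies in a box $V\subset U$ of $nc$. As $x\in P(nc)$, Lemma~\ref{lem:box} applied to $nc$ gives $c\cap V=nc\cap V$. This contradicts the choice of $n$, and proves that $P(c)=c\cap U$.

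For every $n\in N$ the vertex $nc$ is pinned too, so $nc\cap U=P(nc)=c\cap U$. By Lemma~\ref{lem:chain}, and since $G(U)$ preserves the set of pinned vertices, it suffices to prove the second assertion for $g\in G(V)$, where $V\subset U$ is adapted to $c$. If $V$ is a box, this is Lemma~\ref{lem:box}. Otherwise $V$ misses both $c$ and $nc$, and $g$ fixes them.
\end{proof}

\begin{lemma}\label{lem:neighbor}
Let $c$ be pinned. Every neighbor of $c$ that meets $U$ is pinned, and so is every curve isotopic to $c$ that meets $U$.
\end{lemma}

\begin{proof}
Let $d\sim c$ meet $U$, and let $x$ be given by Lemma~\ref{lem:sensitive}. Take a disk $O$ with $x\in O\subset U$, and the corresponding $h$ and $v$. Let $n\in N$. Since $hc$ is pinned, Lemma~\ref{lem:allstrands} gives $nvhc=vnhc$. Hence
\[ nhc\sim nd\qquad\text{and}\qquad vnhc\not\sim nd. \]
So $v$ does not fix $nd$, and $nd$ meets $O$. As $O$ is arbitrarily small, $x\in nd$. Thus $x\in P(d)$.

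Next we claim that if $p\in c\cap U$ and $w\in G(\Sigma\sm\{p\})$, then $wc$ is pinned. By Lemma~\ref{lem:chain} we may assume that $w\in G(V)$, where $V$ is adapted to $c$ and $p\notin\ol V$. By Lemma~\ref{lem:see}, some $d\in L_V(c)$ meets $U$. Then $c\sim d\sim wc$ and $p\in wc$, so the claim follows from the first paragraph, used twice.

Finally let $g\in G$ be such that $gc$ meets $U$, and choose $p\in c\cap U$. By Lemma~\ref{lem:twopoints}, there is $q\in gc\cap U$ such that $g=uw$, with $u\in G(\Sigma\sm\{q\})$ and $w\in G(\Sigma\sm\{p\})$. By the claim, $wc$ is pinned. The curve $wc=u^{-1}gc$ contains $q$, so by the claim again $gc=uwc$ is pinned.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pin}]
Call a vertex good if its isotopy class contains a pinned vertex. Suppose that $c$ is good and $d\sim c$. Choose $g\in G$ such that $gc$ and $gd$ both meet $U$. By Lemma~\ref{lem:neighbor}, $gc$ is pinned, and then so is $gd$. Thus $d$ is good. As $c_0$ is good and $\Gamma$ is connected, all vertices are good.

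By Lemma~\ref{lem:neighbor}, the pinned vertices are therefore exactly those that meet $U$. Let $n\in N$ and $g\in G(U)$. If $c$ meets $U$, then $ngc=gnc$ by Lemma~\ref{lem:allstrands}. If $c$ misses $U$, then so does $nc$, and $g$ fixes both.
\end{proof}

\subsection{Infinite products}\label{ssec:products}

Let $D$ be a disk, and let $(D_k)_{k\geqslant1}$ be pairwise disjoint disks, contained in a compact subset of $D$, whose diameters tend to $0$. Any sequence of elements $g_k\in G(D_k)$ defines a homeomorphism, equal to $g_k$ on $D_k$ and to the identity outside these disks. In this way
\[ \Pi=\prod_{k\geqslant1}G(D_k) \]
is a subgroup of $G(D)$. We give each factor the \emph{discrete} topology and $\Pi$ the product topology. Then $\Pi$ is completely metrizable, so Baire's theorem applies to it.

\begin{proposition}\label{prop:dense}
Let $b$ be a vertex meeting every $D_k$, and let $A\subset\Pi$ be a subset whose closure has nonempty interior. There is $m$ such that every automorphism of $\Gamma$ fixing all the vertices $gb$, $g\in A$, commutes with $G(D_j)$ for all $j\geqslant m$.
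\end{proposition}

\begin{proof}
The set $A$ is dense in some cylinder $\{g: g_k=h_k \text{ for } k<m\}$. Replacing $b$ by $h_1\cdots h_{m-1}b$, and $A$ by a translate of its intersection with this cylinder, we may assume that $A$ is a dense subset of $\prod_{k\geqslant m}G(D_k)$. Let $t$ be an automorphism as in the statement, and fix $j\geqslant m$.

Choose $z\in b\cap D_j$. The disks $D_k$ accumulate on a compact subset of $b\sm\{z\}$, which lies in a box $V$ of $b$ with $z\notin\ol V$. Choose $M>j$ such that $W=\bigcup_{k\geqslant M}D_k$ is contained in $V$. For $g\in G(D_j)$, set
\[ \cF_g=\Big\{gub : u\in\prod_{k\geqslant M}G(D_k),\ gu\in A\Big\}. \]
Since $A$ is dense, any one coordinate of $u$ can be prescribed here. So $\cF_g$ fills $D_k$ for every $k\geqslant M$, and a vertex adjacent to all of $\cF_g$ misses $W$. A vertex that misses $W$ is fixed by every $u$ as above, so it is adjacent to $gub=ugb$ if and only if it is adjacent to $gb$. Hence the set of common neighbors of $\cF_g$ is exactly $L_W(gb)$. As $t$ fixes each member of $\cF_g$, it belongs to the group
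\[ N=\{n\in\Aut(\Gamma) : nL_W(gb)=L_W(gb)\text{ for all } g\in G(D_j)\}. \]
The group $G(D_j)$ permutes the sets $L_W(gb)$, so it normalizes $N$.

By Lemma~\ref{lem:see}, some $d\in L_V(b)$ meets $D_j$. Let $x\in D_j$ be the point given by Lemma~\ref{lem:sensitive} for the edge $b\sim d$. For every disk $O$ with $x\in O\subset D_j$, there are $h\in G(D_j)$ and $v\in G(O)$ with
\[ d\in L_W(hb)\sm L_W(vhb). \]
For $n\in N$, the vertex $nd$ belongs to the same set. Since $L_W(vhb)=vL_W(hb)$, it is not fixed by $v$, so it meets $O$. Thus $x\in nd$ for all $n\in N$, and Proposition~\ref{prop:pin} shows that $N$ commutes with $G(D_j)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\varphi\colon\Gamma\to\Gamma'$ be an isomorphism between connected local fine graphs. We write $c'=\varphi(c)$. For an open set $U'\subset\Sigma'$, we denote by $G'(U')$ the analogue of $G(U)$. We identify $\Aut(\Gamma)$ with $\Aut(\Gamma')$ by means of $\varphi$, so that all the $G(U)$ and $G'(U')$ are subgroups of one group. The two surfaces play symmetric roles, and every statement below also holds with these roles exchanged.

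\subsection{The noncommutation relation $\rho$}

Let $\rho\subset\Sigma\times\Sigma'$ be the set of pairs $(x,y)$ such that, for all open sets $U\ni x$ and $U'\ni y$, the groups $G(U)$ and $G'(U')$ do not commute. This is a closed set. For $X\subset\Sigma$, we write $\rho(X)$ for the set of points $y$ such that $(x,y)\in\rho$ for some $x\in X$.

\begin{lemma}\label{lem:rho}
Let $U\subset\Sigma$ and $U'\subset\Sigma'$ be nonempty open sets.
\begin{enumerate}
\item If $U\times U'$ misses $\rho$, then $G(U)$ and $G'(U')$ commute.
\item For $g\in G(U)$ and any vertex $c$, the curves $(gc)'$ and $c'$ coincide outside $\ol{\rho(U)}$. In particular $\rho(U)\neq\emptyset$.
\item If $S\subset\Sigma$ is closed and countable, then the pairs $(x,y)\in\rho$ with $x\notin S$ are dense in $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As isotopies have compact support, we may shrink $U$ and $U'$ and assume that $\ol U\times\ol{U'}$ is compact and misses $\rho$. By the Lebesgue number lemma, $G(V)$ and $G'(V')$ commute for all disks $V\subset U$ and $V'\subset U'$ of small enough diameter. We conclude by Fact~\ref{fact:frag}.

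(2) By (1), $g$ commutes with $G'(\Sigma'\sm\ol{\rho(U)})$, and we apply Observation~\ref{obs:trace} in $\Gamma'$. If $\rho(U)$ were empty, then $G(U)$ would fix every vertex, which it does not.

(3) Let $O$ and $O'$ be disks such that $(O\sm S)\times O'$ misses $\rho$. We must show that $O\times O'$ misses $\rho$. By (1) and Observation~\ref{obs:trace}, for every $s\in G'(O')$ and every vertex $c$ of $\Gamma$, the curves $sc$ and $c$ coincide in $O\sm S$. A curve minus a countable set is dense in that curve, so they coincide in $O$. Thus $G'(O')$ is contained in the group
\[ N=\{n\in\Aut(\Gamma) : nc\cap O=c\cap O\text{ for every vertex } c\}. \]
This group is normalized by $G(O)$, and by Proposition~\ref{prop:pin} it commutes with $G(O)$. Hence $O\times O'$ misses $\rho$.
\end{proof}

\subsection{The fibers of $\rho$}

\begin{lemma}\label{lem:oncurve}
Let $S$ be a countable compact subset of a disk $D\subset\Sigma$, and let $b$ be a vertex meeting $D$. Then $\rho(S)\subset(gb)'$ for some $g\in G(D)$.
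\end{lemma}

\begin{proof}
We may assume that $\rho(S)\neq\emptyset$. Choose pairs $(x_k,y_k)\in\rho$, with $x_k\in S$, such that every point of $\rho(S)$ is the limit of a subsequence of $(y_k)$. By Lemma~\ref{lem:rho}(3), we can inductively choose $(z_k,w_k)\in\rho$ at distance less than $1/k$ from $(x_k,y_k)$, with
\[ z_k\in D\sm(S\cup\{z_1,\dots,z_{k-1}\}). \]
The sequence $(z_k)$ accumulates only on $S$. So there are disks $D_k\ni z_k$ as in Section~\ref{ssec:products}; let $\Pi\subset G(D)$ be the corresponding product. The set $S\cup\{z_k:k\geqslant1\}$ is countable and compact. By Fact~\ref{fact:top}(5) and~(1), after replacing $b$ by its image under an element of $G(D)$, we may assume that $b$ contains every $z_k$.

Let $(O_i')$ be a countable basis of disks of $\Sigma'$, and set
\[ A_i=\{g\in\Pi : (gb)'\cap O_i'=\emptyset\}. \]
By Baire's theorem, some $g\in\Pi$ lies outside all those $A_i$ that are nowhere dense. We show that this $g$ works.

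Suppose that $y\in\rho(S)\sm(gb)'$. For some $i$ we have $y\in O_i'$ and $g\in A_i$, so the closure of $A_i$ has nonempty interior. The group $G'(O_i')$ fixes $hb$ for every $h\in A_i$. By Proposition~\ref{prop:dense}, it commutes with $G(D_k)$ for all large $k$. But for infinitely many $k$, the point $(z_k,w_k)$ of $\rho$ lies in $D_k\times O_i'$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:usc}
For every $p\in\Sigma$, the set $\rho(p)$ is a nonempty compact subset of a curve. Every neighborhood of $\rho(p)$ contains $\ol{\rho(D)}$ for some disk $D\ni p$.
\end{corollary}

\begin{proof}
The set $\rho(p)$ is closed, and it lies on a curve by Lemma~\ref{lem:oncurve}. Consider any sequence $(x_k,y_k)\in\rho$ with $x_k\to p$. By the same lemma, the points $y_k$ lie on one curve for $k$ large. So a subsequence of $(y_k)$ converges, and its limit is in $\rho(p)$. Such sequences exist by Lemma~\ref{lem:rho}(2), hence $\rho(p)\neq\emptyset$. It also follows that every closed neighborhood of $\rho(p)$ contains $\rho(D)$ when $D$ is small enough.
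\end{proof}

\begin{proposition}\label{prop:point}
For every $p\in\Sigma$, the set $\rho(p)$ is a single point.
\end{proposition}

\begin{proof}
Put $J=\rho(p)$, and suppose that $J$ has at least two points. We first note the following.

\smallskip
$(*)$ \emph{For every $y\in J$ and every vertex $a$, there is a vertex $b$ containing $p$ such that $b'$ and $a'$ coincide near $y$.}
\smallskip

Indeed, choose $y_0\in J\sm\{y\}$ and a disk $D'$ that contains $y_0$, meets $a'$, and satisfies $y\notin\ol{D'}$. Apply Lemma~\ref{lem:oncurve}, with the surfaces exchanged, to the set $\{y_0\}$. Since $(p,y_0)\in\rho$, we obtain $s\in G'(D')$ such that $b=sa$ contains $p$. This proves $(*)$.

As $J$ is a compact subset of a curve, either it is totally disconnected or it contains an arc.

Suppose that $J$ is totally disconnected, and let $y\neq y_0$ be two of its points. By $(*)$ there is a vertex $b$ with $p\in b$ and $y\notin b'$. The point $y$ has arbitrarily small open and closed neighborhoods in $J$. Thickening one of them, we find an open set $O'\ni y$ of $\Sigma'$ whose frontier misses $J$ and whose closure misses $b'\cup\{y_0\}$. By Corollary~\ref{cor:usc}, there is a disk $D\ni p$ such that $\ol{\rho(D)}$ misses the frontier of $O'$. By Lemma~\ref{lem:oncurve}, $J\subset(gb)'$ for some $g\in G(D)$. By Lemma~\ref{lem:rho}(2), the curve $(gb)'$ misses the frontier of $O'$, as $b'$ does. Yet it is connected and contains $y\in O'$ and $y_0\notin O'$. This is a contradiction.

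Suppose now that $J$ contains an arc, and let $y$ be an interior point of this arc. Then
\begin{equation}\label{eq:near}
\text{every curve containing $J$ coincides with $J$ near $y$.}
\end{equation}
We claim that there are disks $D\ni p$ and $O'\ni y$ with $\rho(D)\cap O'\subset J$. Otherwise, some sequence $(x_k,y_k)\in\rho$ converges to $(p,y)$ with $y_k\notin J$. Lemma~\ref{lem:oncurve} then gives a curve containing $J$ and all the $y_k$ with $k$ large, contrary to~\eqref{eq:near}. This proves the claim. Since $J$ is closed, we also have $\ol{\rho(D)}\cap O'\subset J$.

Some arc of $\Sigma'$ meets $J$ only at $y$, and some vertex of $\Gamma'$ contains this arc. So by $(*)$ there is a vertex $b$ containing $p$ such that $y$ is in the closure of $b'\sm J$. By Lemma~\ref{lem:oncurve}, $J\subset(gb)'$ for some $g\in G(D)$. By Lemma~\ref{lem:rho}(2), the curves $(gb)'$ and $b'$ coincide in $O'\sm J$. Hence $y$ is in the closure of $(gb)'\sm J$, which contradicts~\eqref{eq:near}.
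\end{proof}

\subsection{From the relation to a homeomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:point} and Corollary~\ref{cor:usc}, $\rho$ is the graph of a continuous map $f\colon\Sigma\to\Sigma'$. Exchanging the surfaces, we see that $f$ has a continuous inverse.

Let $c$ be a vertex of $\Gamma$ and let $x\notin c$. Choose a disk $D\ni x$ whose closure misses $c$. By Lemma~\ref{lem:rho}(2), with the surfaces exchanged, for every $s\in G'(f(D))$ the curves $sc$ and $c$ coincide outside $\ol D$. So $sc$ contains $c$, and $sc=c$. Thus $G'(f(D))$ fixes $c'$, which means that $c'$ misses $f(D)$. In particular $f(x)\notin c'$. We have shown that $c'\subset f(c)$, hence $\varphi(c)=f(c)$.

Finally $f$ is unique, because a homeomorphism fixing every vertex of a fine graph is the identity.
\end{proof}

\section{Locality and connectedness}\label{sec:examples}

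\subsection{Checking the hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
In each case there is a nonempty compact set $X\subset\R$ which is not homeomorphic to an open and closed subset of $c\cap d$ for any edge $\{c,d\}$. In case (1) take an interval, and in case (2) a Cantor set. In case (3), use that a compact metric space has only countably many open and closed subsets, whereas the compact subsets of $\R$ fall into $2^{\aleph_0}$ homeomorphism types~\cite{Reichbach}.

Let $U$ be an open set meeting a vertex $c$. Identify a box of $c$ in $U$ with $\R^2$, so that $c$ is the horizontal axis. Let $\gamma$ be the graph of the function $t\mapsto\operatorname{dist}(t,X)$ over a compact interval containing $X$ in its interior. Suppose that a curve $d$ contains $\gamma$. Then $\gamma$ minus its endpoints is open in $d$. So $\gamma\cap c$, which is a copy of $X$, is open and closed in $c\cap d$. Hence $d$ is not a neighbor of $c$.
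\end{proof}

The first half of Proposition~\ref{prop:connected} extends an observation made in~\cite{BHW} for the fine curve graph.

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
Let $c$ be a nonisolated vertex and let $V$ be adapted to $c$. By Lemma~\ref{lem:see}, which assumes neither locality nor connectedness, $L_V(c)$ is nonempty. So $c$ and $gc$ have a common neighbor for every $g\in G(V)$. By Lemma~\ref{lem:chain}, the whole isotopy class of $c$ lies in the component of $c$. This gives the first assertion.

Suppose that $\Gamma$ is not connected. If it has an isolated vertex $c$, consider the transposition exchanging $c$ with another curve of its class. Otherwise every component is $G$-invariant, and we let a nontrivial element of $G$ act on one component, while fixing all other vertices. In both cases we get a nontrivial automorphism, and each point of $\Sigma$ is the intersection of the fixed vertices containing it. No homeomorphism induces such an automorphism.
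\end{proof}

\subsection{Proof of Corollary~\ref{cor:examples}}

All the graphs in the statement are local by Proposition~\ref{prop:local}(1). By Theorem~\ref{thm:main} and Proposition~\ref{prop:connected}, it remains to see that the corresponding graphs of isotopy classes are connected. This is trivial for a single class. In case (3) it is the classical connectedness of the curve graph~\cite[Section~4.1]{FM}.

In case (2), each graph contains $\mathcal{NC}^\dagger_\pitchfork$ and has the same vertices, and the usual surgery argument applies. Let $a$ and $b$ be nonseparating curves meeting transversely in $n\geqslant2$ points. Take an arc of $b$ between two consecutive intersection points. Together with one of the two arcs of $a$ having the same endpoints, it forms a nonseparating curve (see~\cite[Fact~2.2]{LRW}). After a small push, this curve is transverse to $a$ and $b$, meets $a$ at most once, and meets $b$ at most $n-1$ times. By induction, $a$ and $b$ are joined by a path.

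Case (1) follows, since on a closed orientable surface every essential separating curve is disjoint from a nonseparating one. \qed

\end{document}
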